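\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\def\K{\mathbb{K}}
\def\Kb{\overline{\mathbb{K}}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\calE{\mathcal{E}}
\def\calO{\mathcal{O}}
\def\calR{\mathcal{R}}
\def\calU{\mathcal{U}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Division algebras with quadratic left division}
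\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An LDB division algebra is a finite-dimensional division algebra in which the solution $z$ of $x\star z=y$ is, up to a scalar, a bilinear function of $(x,y)$. De Seguins Pazzis showed that, in characteristic not $2$, such an algebra is an isotope of a Hurwitz algebra, and so has dimension $1$, $2$, $4$ or $8$.

We allow the solution to be quadratic in $x$. Over a perfect field of characteristic not $2$, we prove that the dimension is then $1$, $3$, $9$ or $27$, and each of these values occurs. The algebras of dimension $27$ are exactly the isotopes of the cross product on Albert division algebras. They are classified up to isotopy by the similarity class of a cubic form.
\end{abstract}

\section{Introduction}

\subsection{The main concept}

Let $\K$ be a field. By a division algebra we mean a non-zero finite-dimensional $\K$-vector space $A$ with a bilinear law $\star$ that has no zero divisors. Two division algebras are \textbf{isotopic} when one law becomes the other after composing its two arguments and its value with three linear isomorphisms.

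\begin{Def}
A \textbf{quasi-left-inversion of degree $d$} for $\star$ is a map $\bullet:A\times A\to A$, homogeneous polynomial of degree $d$ in its first argument and linear in the second, such that $x\star(x\bullet y)\in\K^* y$ for all non-zero $x$ and $y$. When there is one of degree $2$, we call $(A,\star)$ an \textbf{LDQ division algebra}.
\end{Def}

By Cramer's rule, every division algebra of dimension $n$ has a quasi-left-inversion of degree $n-1$. The question is how large $n$ can be when the degree is small. Degree $1$ gives the LDB division algebras, which de Seguins Pazzis introduced in \cite{dSPLLD} and classified in \cite{dSPLDB}. In characteristic not $2$, he proved that their dimension is $1$, $2$, $4$ or $8$, that they are isotopes of Hurwitz algebras, and that their isotopy class is determined by a quadratic form. Here we treat degree $2$.

If $\bullet$ has degree $2$, then every vector is an eigenvector of $y\mapsto x\star(x\bullet y)$. Hence there is an anisotropic cubic form $N$ on $A$ such that
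$$\forall (x,y)\in A^2,\quad x\star(x\bullet y)=N(x)\,y.$$
We call $N$ the \textbf{attached cubic form}. Here are some examples.
\begin{itemize}
\item Every division algebra of dimension $1$ or $3$ is LDQ.
\item A central associative division algebra of degree $3$ is LDQ, with $x\bullet y=x^\sharp y$, where $x^\sharp$ is the reduced adjoint. It has dimension $9$.
\item Assume that $\K$ has characteristic not $2$. Let $J$ be an Albert algebra, with norm $N$, bilinear trace $\Tr$ and adjoint $x\mapsto x^\sharp$. Its \textbf{cross product} is $x\times y:=(x+y)^\sharp-x^\sharp-y^\sharp$. The classical identities $x\times(x^\sharp\times y)=N(x)y+\Tr(x,y)x^\sharp$ and $x\times x=2x^\sharp$ (see \cite{McCrimmon}) give
\begin{equation}\label{cross}
x\times\Bigl(x^\sharp\times y-\tfrac12\Tr(x,y)\,x\Bigr)=N(x)\,y.
\end{equation}
If $J$ is an Albert division algebra, that is, if $N$ is anisotropic, then $(J,\times)$ is therefore an LDQ division algebra of dimension $27$. We say that it is of \textbf{Albert type}.
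\end{itemize}

\subsection{The main results}

In the next three statements, $\K$ is a perfect field of characteristic not $2$.

\begin{theo}[Dimension theorem]\label{dimtheo}
An LDQ division algebra over $\K$ has dimension $1$, $3$, $9$ or $27$.
\end{theo}

\begin{theo}[Structure theorem in the maximal dimension]\label{structuretheo}
An LDQ division algebra of dimension $27$ over $\K$ is isotopic to one of Albert type.
\end{theo}

\begin{theo}\label{classtheo}
Two LDQ division algebras of dimension $27$ over $\K$ are isotopic if and only if their attached cubic forms are similar.
\end{theo}

Albert division algebras thus play the same role in degree $2$ as octonion division algebras do in degree $1$. We assume no identity on the law $\star$, no condition on right division, and no regularity condition on $N$.

\subsection{Some consequences}

Together with the theorem of \cite{dSPLDB}, our results give the following two statements.

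\begin{cor}
Over a perfect field of characteristic not $2$, a division algebra with a quasi-left-inversion of degree at most $2$ has dimension $1$, $2$, $3$, $4$, $8$, $9$ or $27$.
\end{cor}

\begin{cor}
Over such a field, if a division algebra of dimension greater than $9$ has a quasi-left-inversion of degree at most $2$, then it is isotopic to a commutative algebra. In particular, its opposite algebra is LDQ.
\end{cor}

All seven dimensions occur over $\Q(t)$, where the first Tits construction provides Albert division algebras.

\begin{Rem}
Some hypothesis on the field is needed. In characteristic $3$, a purely inseparable extension of exponent $1$ is LDQ, with $x\bullet y=x^2y$, and its degree can be any power of $3$.
\end{Rem}

\begin{Rem}
Theorem \ref{classtheo} has no analogue in dimension $9$. On a central division algebra of degree $3$, the associative product and the cross product are both LDQ, and the reduced norm is attached to both. They are not isotopic: over $\Kb$, multiplication by a non-zero singular point of the norm has rank $3$ for the first law and rank $4$ for the second.
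\end{Rem}

We do not classify the algebras of dimension $9$, and we do not treat characteristic $2$ or imperfect fields. We also leave open whether, in characteristic $0$, the dimension is bounded in terms of $d$ for every degree $d\geq3$.

\subsection{Proof strategy}

The maps $x\star-$ and $x\bullet-$ form a matrix factorization of $N$ whose size $n$ equals the number of variables. The cokernel of the first map is an Ulrich sheaf on the cubic hypersurface $N=0$.

In Section \ref{stabsection}, we deduce from anisotropy that the singular locus of $N$ has codimension greater than $n/3$. In Section \ref{reductionsection}, a computation in K-theory shows that this codimension is at most logarithmic in $n$, and we reduce to $n\in\{1,3,9,18,27\}$. In Section \ref{localsection}, we study the last two cases near a singular point, where half-spin representations appear. We exclude dimension $18$ in Section \ref{dim18section}, and we recover the cross product in Section \ref{dim27section}.

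Several ingredients come from earlier work.
\begin{itemize}
\item Kempf's theory was used by Derksen \cite{Derksen} and by Kazhdan and Polishchuk \cite{KP} to control slice rank under field extensions. The extremal cases of our inequality on the singular locus are the secant cubics of Zak's Severi varieties \cite{Zak}.
\item Dhillon, Ramanathan and Visscher \cite{DRV} proved, by topological K-theory, an exponential divisibility for the ranks of Ulrich bundles on smooth hypersurfaces in characteristic $0$. Proposition \ref{Kprop} is a variant of this. We give an algebraic proof, since we need singular hypersurfaces and positive characteristic.
\item The dimensions $6$, $12$ and $15$ are excluded by the classical binomial coefficient argument of Hopf, Stiefel and Behrend, together with the recent theorem of Alexeev and Schreieder on cubic surfaces \cite{AS}. That theorem is used for nothing else.
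\end{itemize}
The matrix factorization \eqref{cross} is known \cite{Manivel,KS}. The closest classification that we know of is due to Kim \cite{Kim}, who determined, under a non-degeneracy condition, the complex cubic forms whose \emph{Hessian} is a matrix factorization. In our setting, being a Hessian is a conclusion and not a hypothesis.

\subsection{Additional notation}

From now on, $\K$ is perfect of characteristic not $2$, and $(A,\star)$ is an LDQ division algebra of dimension $n>1$. We denote by $U$, $V$ and $W$ three copies of $A\otimes\Kb$. For $x\in U$, we set
$$L_x:=x\star-:V\to W\qquad\text{and}\qquad P(x):=x\bullet-:W\to V.$$
As $\K$ has more than two elements, cubic forms over $\K$ are determined by their values. Hence $L_xP(x)=N(x)\id_W$ and $P(x)L_x=N(x)\id_V$ for all $x\in U$.

Being anisotropic, $N$ has no linear factor over $\K$, so it is irreducible over $\K$. Since $\det L$ divides $N^n$, there is an integer $r$ such that
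$$n=3r\qquad\text{and}\qquad \det L\in\K^*N^r.$$
In particular, isotopic LDQ division algebras have similar attached forms.

We write $N(x+u)=N(x)+q_u(x)+q_x(u)+N(u)$, where $q_x$ is a quadratic form that depends linearly on $x$. We denote by $\theta$ the symmetric trilinear form such that $\theta(x,u,u)=2q_x(u)$. Finally, we consider the closed cones
$$\Sigma:=\{x\in U:\ N(x)=0,\ \theta(x,x,-)=0\},\qquad \Omega:=\{x\in U:\ \rk L_x<2r\}.$$
Dimensions and codimensions of cones are taken in the affine space $U$.

\section{The consequences of anisotropy}\label{stabsection}

\subsection{The key lemma}

We need two results on a linear action of a connected reductive $\K$-group and a $\K$-rational vector $v$.
\begin{itemize}
\item If the orbit of $v$ over $\Kb$ is not closed, then $\lim_{a\to0}\lambda(a)v$ exists for some non-trivial cocharacter $\lambda$ defined over $\K$ \cite[Section 4]{Kempf}. This is where we need $\K$ to be perfect.
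\item Over $\Kb$, if such a limit exists and lies in the orbit of $v$, then it lies in the orbit of $v$ under the unipotent radical of the parabolic subgroup attached to $\lambda$ \cite[Theorem 3.3]{BMRT}.
\end{itemize}

A \textbf{weighted basis} is a basis with an integer attached to each vector. The weight of a monomial in the coordinates is the sum of the weights of its factors. To \textbf{adjust} a weighted basis is to add to each vector a combination of basis vectors of smaller weight.

\begin{lemma}\label{weightlemma}
\begin{enumerate}[(a)]
\item Take a weighted basis of $U$ in which $N$ has no monomial of negative weight. Then the sum of the weights is non-negative. If it is zero, the basis can be adjusted so that all the monomials of $N$ have weight zero.
\item Take weighted bases of $U$, $V$ and $W^*$, each of total weight zero, in which the form $\tau(x,y,\xi):=\xi(L_xy)$ has no monomial of negative weight. Then the bases can be adjusted so that all the monomials of $\tau$ have weight zero.
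\end{enumerate}
\end{lemma}

\begin{proof}
A non-trivial $\K$-cocharacter of $\SL(A)$ has a rational eigenvector of negative weight. If $N$ had a limit along this cocharacter, it would vanish at that eigenvector. Hence the $\SL(U)$-orbit of $N$ is closed.

Next, suppose that $\tau$ has no monomial of negative weight in rational bases with weights $(a_i)$, $(b_j)$ and $(c_k)$, each of sum zero. Left multiplication by the $i$-th basis vector is invertible, so there is a permutation $\pi$ such that $a_i+b_j+c_{\pi(j)}\geq0$ for all $j$. Summing over $j$ gives $a_i\geq0$, and so all the $a_i$ vanish. Right multiplications show in the same way that all the $b_j$ vanish. Then all the $c_k$ are non-negative, so they vanish too. Hence the orbit of $\tau$ under $\SL(U)\times\SL(V)\times\SL(W)$ is closed.

In (a), if the weights $w_i$ had a negative sum $w$, then the cocharacter with weights $nw_i-w$ would send $N$ to $0$ in the limit, which is impossible. The remaining statements follow from the second result quoted above.
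\end{proof}

\subsection{The singular locus}

\begin{cor}\label{linearcor}
A linear subspace of $U$ on which $N$ vanishes has dimension at most $2r$. A linear subspace included in $\Sigma$ has dimension at most $r$.
\end{cor}

\begin{proof}
Apply Lemma \ref{weightlemma}(a). In the first case, put weight $-1$ on the subspace and $2$ on a complement. In the second case, use the weights $-2$ and $1$.
\end{proof}

Let $Z\subset\Sigma$ be a non-zero irreducible closed cone. We say that $s\in Z\setminus\{0\}$ is \textbf{general} when $Z$ is smooth at $s$ and the rank of $q_s$ is the largest possible on $Z$.

\begin{prop}\label{singprop}
Let $s$ be a general point of $Z$, and let $\rho$ be the rank of $q_s$. Then the tangent space $T$ of $Z$ at $s$ is included in the radical $R$ of $q_s$, and
$$\codim Z+2\rho\geq n+3.$$
In particular, $\codim\Sigma\geq r+1$.
\end{prop}

\begin{proof}
Differentiating $\theta(x,x,-)=0$ along $Z$ gives $T\subset R$. Let $t\in T$. As $q_x$ has rank at most $\rho$ on $Z$, the form $q_t$ is tangent at $q_s$ to the variety of quadratic forms of rank at most $\rho$. Hence $\theta(t,R,R)=0$. Next, take a formal arc $s+\delta$ in $Z$ with $\delta=\varepsilon t+O(\varepsilon^2)$. We have $0=q_s(\delta)+N(\delta)$ and $q_s(\delta)=O(\varepsilon^4)$, so $N(t)=0$.

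Choose a basis adapted to $\Kb s\subset T\subset R\subset U$, with successive weights $-4$, $-1$, $0$ and $2$. By the above, $N$ has no monomial of negative weight. Therefore $-4-(n-\codim Z-1)+2\rho\geq0$, as claimed. Finally, $\rho\leq\codim Z$ gives $\codim Z\geq r+1$. If $\Sigma=\{0\}$, the last statement is obvious.
\end{proof}

In particular, $N$ is irreducible over $\Kb$ when $n>3$.

\section{The reduction to three dimensions}\label{reductionsection}

From now on we assume that $n>3$.

\subsection{Local decompositions}\label{decompsection}

Let $s\in U$ satisfy $N(s)=0$. Over the completed local ring of $U$ at $s$, the matrix factorization $(L,P)$ is isomorphic to
\begin{equation}\label{decomp}
(1,N)^{\oplus e}\oplus(N,1)^{\oplus f}\oplus(\varphi,\varphi'),
\end{equation}
where $(\varphi,\varphi')$ is \textbf{reduced}, that is, all its entries vanish at $s$ \cite{Eisenbud}. We denote the size of $\varphi$ by $\sigma$. Note that $e=\rk L_s$ and $f=\rk P(s)$.

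If $s\notin\Sigma$, then $N$ has order $1$ at $s$, so $\sigma=0$ and $f=r$. In that case
\begin{equation}\label{smooth}
\rk L_s=2r,\qquad \Ker L_s=\im P(s),\qquad \im L_s=\Ker P(s).
\end{equation}
It follows that $\Omega\subset\Sigma$.

If $s\in\Sigma$ and $q_s\neq0$, then the product of the linear parts of $\varphi$ and $\varphi'$ is $q_s$ times the identity, so $\det\varphi$ has order $\sigma$ at $s$. Computing the order of $\det L$ gives
\begin{equation}\label{sigma}
2r=\sigma+2f\qquad\text{and}\qquad \rk L_s=r+f.
\end{equation}

\subsection{Two divisibility results}

We set $c:=\codim\Omega$, and we denote by $\nu$ the $3$-adic valuation of $n$.

\begin{prop}\label{Kprop}
One has $c\leq4\nu+2$.
\end{prop}

\begin{proof}
The hypersurface $N=0$ is integral, and $L$ has constant rank $2r$ on it outside $\Omega$. The cokernel of $L$ is therefore locally free on that open set. Choose a $c$-dimensional subspace $\Pi\subset U$ such that $\Pi\cap\Omega=\{0\}$ and $N_{|\Pi}\neq0$. Let $Y\subset\P(\Pi)$ be the scheme defined by $N$. Then the cokernel $\calE$ of $L:\calO(-1)^n\to\calO^n$ on $\P(\Pi)$ is a vector bundle on $Y$, and $(L,P)$ gives an exact sequence
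$$0\to\calE(-3)\to\calO_Y(-1)^n\to\calO_Y^n\to\calE\to0.$$

We compute in $K_0(\P(\Pi))=\Z[\zeta]/(1-\zeta)^c$, where $\zeta=[\calO(-1)]$. There, $[\calE]=n(1-\zeta)$. Tensoring the above sequence with $\calE$ over $\calO_Y$ yields
$$n^2(1-\zeta)^2=(1-\zeta^3)\,[\calE\otimes\calE].$$
Hence $n^2(1-\zeta)$ lies in the ideal of $\Z[\zeta]$ generated by $1+\zeta+\zeta^2$ and $(1-\zeta)^{c-1}$. Let $\omega\in\mathbb{C}$ be a primitive cube root of unity. Then $(1-\omega)^{c-1}$ divides $n^2(1-\omega)$ in $\Z[\omega]$. Since $1-\omega$ is prime and its square is an associate of $3$, we get $c-1\leq4\nu+1$.
\end{proof}

\begin{prop}\label{nineprop}
The integer $n$ is a multiple of $9$.
\end{prop}

\begin{proof}
Choose $\K$-subspaces $A_1$ and $A_2$ of $A$, of dimensions $4$ and $n-2$. The law $\star$ defines a section of $\calO(1,1)^n$ on the $n$-dimensional variety $\P(A_1)\times\P(A_2)$. Its localized top Chern class \cite[Section 14.1]{Fulton} is a zero-cycle of degree $\binom n3$ on the zero scheme of this section.

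Assume that $3$ does not divide $r$. As $\binom{3r}{3}\equiv r\pmod 3$, the zero scheme has a closed point of degree prime to $3$. So $N_{|A_1}$ is isotropic over an extension of degree prime to $3$. By \cite[Theorem 1.2]{AS}, a cubic form in four variables with this property is isotropic over the ground field. This is a contradiction.
\end{proof}

Since $\Omega\subset\Sigma$, Propositions \ref{singprop} and \ref{Kprop} give
$$n\leq3(c-1)\leq12\nu+3.$$
This rules out $\nu\geq4$. By Proposition \ref{nineprop}, we are left with $n\in\{9,18,27\}$.

\section{The local structure in dimensions $18$ and $27$}\label{localsection}

In this section, $n\in\{18,27\}$. We set $h:=4$ if $n=18$, and $h:=5$ if $n=27$.

\subsection{A review of spinors}

Let $Q$ be a non-degenerate quadratic space of dimension $2h$ over $\Kb$, with polar form $b$. Let $\gamma(u):S\to S'$, for $u\in Q$, be the Clifford multiplication between its half-spin spaces, which have dimension $2^{h-1}$. We use the following standard facts (see \cite{Chevalley}).
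\begin{enumerate}[(S1)]
\item The common kernel in $S$ of a totally isotropic subspace of $Q$ of dimension $j\geq1$ has dimension at most $\max(1,2^{h-1-j})$.
\item Let $h=4$. Then $S$ carries a non-degenerate quadratic form. If $\psi\in S$ is anisotropic, the map $u\mapsto\gamma(u)\psi$ is injective. If $\psi\neq0$ is isotropic, this map has rank $4$, its kernel $Q_\psi$ is totally isotropic, and its image determines the line $\Kb\psi$. The spaces $Q_\psi$ form a bundle with determinant $\calO(-2)$ on the quadric of $\P(S)$.
\item Let $h=5$. Then $S'\simeq S^*$, and the forms $\langle\gamma(u)t,t'\rangle$ on $S$ are symmetric. Define $t\cdot t'\in Q$ by $b(u,t\cdot t')=\langle\gamma(u)t,t'\rangle$. The map $t\mapsto t\cdot t$ dominates the isotropic cone of $Q$ and vanishes in codimension $5$. For $t$ in a dense open set, the kernel of $u\mapsto\gamma(u)t$ is spanned by $t\cdot t$, and so $t\cdot S=(t\cdot t)^\bot$.
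\end{enumerate}
In (S2), a non-degenerate hyperplane of $Q$ cannot include $Q_\psi$. So, when $\psi$ is isotropic, restricting $u\mapsto\gamma(u)\psi$ to such a hyperplane does not change its image.

\subsection{The normal form at a singular point}

Let $Z$ be an irreducible component of $\Omega$ of codimension $c$, and let $s$ be a general point of $Z$. We write $q:=q_s$, we keep the notation $R$ and $\rho$ of Proposition \ref{singprop}, and we set
$$F:=\im P(s)\subset E:=\Ker L_s,\qquad I:=\im L_s\subset H:=\Ker P(s).$$
Write $P(s+u)=P(s)+P_1(u)+P(u)$, with $P_1$ linear. Expanding $LP=PL=N$ at $s$ gives
\begin{gather}
L_uP(s)+L_sP_1(u)=0,\qquad P(s)L_u+P_1(u)L_s=0,\label{order1}\\
L_uP_1(u)+L_sP(u)=q(u)\id_W.\label{order2}
\end{gather}
By \eqref{order1}, we have $L_uF\subset I$ and $L_uE\subset H$ for all $u\in U$. Hence $L_u$ induces a map
$$\gamma(u):S:=E/F\longrightarrow S':=H/I.$$
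It is the linear part of the matrix $\varphi$ in \eqref{decomp}.

\begin{prop}\label{normalform}
The map $\gamma$ vanishes on $R$. The quadratic space $U/R$ embeds in a non-degenerate space $Q$ of dimension $2h$, in such a way that $\gamma$ is the restriction of the Clifford multiplication. Moreover:
\begin{itemize}
\item if $n=18$, then $\dim F=2$, $\dim I=8$ and $\rho\in\{7,8\}$;
\item if $n=27$, then $\dim F=1$, $\dim I=10$ and $\rho=c=10$.
\end{itemize}
\end{prop}

\begin{proof}
Proposition \ref{Kprop} gives $c\leq10$ if $n=18$, and $c\leq14$ if $n=27$. In both cases, Proposition \ref{singprop} gives $\rho\geq2h-2$. Hence, in suitable formal coordinates at $s$,
$$N=x_1y_1+\dots+x_{h-1}y_{h-1}+g,$$
where $g$ is a power series of order at least $2$ in the other coordinates. We have $g\neq0$, because $\codim\Sigma\geq r+1>2h-2$.

Kn\"orrer's periodicity theorem \cite[Theorem 3.1]{Knorrer} shows that, for a non-zero power series $g$ in variables other than $x$ and $y$, every reduced matrix factorization of $g+xy$ is isomorphic to
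$$\left(\begin{bmatrix}\phi&x\\-y&\phi'\end{bmatrix},\ \begin{bmatrix}\phi'&-x\\y&\phi\end{bmatrix}\right)$$
for some reduced matrix factorization $(\phi,\phi')$ of $g$. We apply this $h-1$ times to $(\varphi,\varphi')$, and find that $2^{h-1}$ divides $\sigma$. By \eqref{sigma}, we have $\sigma\leq2r<2^h$, and $\sigma>0$ because $s\in\Omega$. So $\sigma=2^{h-1}$, and \eqref{sigma} gives the dimensions of $F$ and $I$.

The factorization of $g$ so obtained has size $1$. Thus $g=x_hy_h$ for power series $x_h$ and $y_h$ vanishing at $s$, and $\varphi$ is the Clifford multiplication of the form $\sum_{i=1}^hx_iy_i$. In particular, $\Omega$ includes the formal germ defined by the $2h$ equations $x_i=y_i=0$, whence $c\leq2h$. Proposition \ref{singprop} now gives $\rho\geq7$ if $n=18$, and $\rho=c=10$ if $n=27$.

Finally, the linear parts of the $x_i$ and $y_i$ define a linear map $U\to Q$ that pulls the form of $Q$ back to $q$. Since $\rho\geq2h-1$, its image is non-degenerate and its kernel is $R$.
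\end{proof}

For $y\in F\setminus\{0\}$, we set
$$U_y:=\{u\in U:L_uy=0\},\qquad W_y:=\{L_uy\mid u\in U\}\subset I,\qquad m(y):=\dim W_y.$$
The form $N$ vanishes on $U_y$. With $f=\dim F$, Corollary \ref{linearcor} therefore gives
\begin{equation}\label{mbounds}
r\leq m(y)\leq r+f\qquad\text{and}\qquad \dim U_y=n-m(y)\leq2r.
\end{equation}

\subsection{The image of $L_s$ determines $s$}

\begin{prop}\label{imageprop}
If $t\in U$ satisfies $\im L_t\subset I$, then $t\in\Kb s$.
\end{prop}

\begin{proof}
Assume that $t\notin\Kb s$. The forms $q$ and $q_t$ are then linearly independent. Otherwise, some $t'=t-\lambda s\neq0$ would satisfy $q_{t'}=0$ and $N(t')=0$. Putting weight $-1$ on $t'$ and $0$ on a complement would contradict Lemma \ref{weightlemma}(a).

Set $D:=\{x\in U:I+\im L_x\neq W\}$. We first show that $\codim D\geq3$. The cone $D$ is invariant under translation by $s$ and by $t$, and $N$ vanishes on it. Hence $q$, $q_t$ and $N$ all vanish on $D$. As $q$ has rank at least $5$, the graded ring $\Kb[U]/(q)$ is factorial. If $\codim D\leq2$, then $q_t$ and $N$ have a common factor $g$ of degree $1$ or $2$ in this ring. So $N=gg'+q\ell$ for some forms $g'$ and $\ell$. Then $\Sigma$ includes the locus $g=g'=q=\ell=0$, which contradicts $\codim\Sigma\geq7$.

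By \eqref{mbounds}, the union of the spaces $U_y$ has dimension at most $2r+f-1\leq n-3$. We can therefore choose a $3$-dimensional subspace $\Pi\subset U$ that meets this union, $D$ and $\Sigma$ only at $0$. On the plane $\P(\Pi)$, the maps $L$, $P$ and $L$ induce a complex
$$0\to F\otimes\calO(-4)\to I\otimes\calO(-3)\to(V/F)\otimes\calO(-1)\to(W/I)\otimes\calO\to0,$$
whose terms have ranks $f$, $r+f$, $3r-f$ and $2r-f$.

We check that it is exact at each $x\in\Pi\setminus\{0\}$. The first map is injective and the last one is surjective, by the choice of $\Pi$. So it suffices to see that the middle map has rank $r$. If $N(x)\neq0$, then $P(x)$ is invertible and $P(x)I$ includes $F$, so the rank is $r$. If $N(x)=0$, then \eqref{smooth} and $I+\im L_x=W$ give $P(x)I=\Ker L_x$. This space has dimension $r$ and meets $F$ trivially.

The alternating sum of the second Chern characters must therefore vanish:
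$$0=16f-9(r+f)+(3r-f)=6(f-r).$$
This is absurd, since $f<r$.
\end{proof}

\subsection{The annihilators of the vectors of $F$}

Let $t\in R$. As $\gamma(t)=0$, we have $L_tE\subset I$. So we can define a linear map
$$a_t:I\to W/I,\qquad L_sv\mapsto L_tv+I.$$
For $y\in F\setminus\{0\}$, we set $R_y:=R\cap U_y$ and $j(y):=\dim(U_y/R_y)$. Since $N$ vanishes on $U_y$ and $s\in U_y$, the subspace $U_y/R_y$ of $U/R$ is totally isotropic.

Choose a linear map $y\mapsto z_y$ from $F$ to $W$ such that $P(s)z_y=y$. For $t\in R_y$, identity \eqref{order1} shows that $P_1(t)z_y\in E$. We denote its class in $S$ by $\psi_y(t)$, and we set
$$\Lambda_y:=\Ker(\psi_y:R_y\to S).$$
Note that $s\in\Lambda_y$, because $P_1(s)=2P(s)$.

\begin{lemma}\label{annlemma}
\begin{enumerate}[(a)]
\item For all $t\in R_y$ and $u\in U$, one has $a_t(L_uy)=\gamma(u)\psi_y(t)$.
\item For $t\in R$, one has $a_t=0$ if and only if $t\in\Kb s$.
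\item If $\Lambda\subset R$ is a linear subspace such that $\rk a_t\leq f$ for all $t\in\Lambda$, then $\Lambda\subset\Sigma$ and $\dim\Lambda\leq r$. This applies to $\Lambda_y$.
\item If $m(y)=r+f$, then $\Lambda_y=\Kb s$.
\item If $j:=j(y)\geq1$, then $\dim\Lambda_y\geq n-m(y)-j-\max(1,2^{h-1-j})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Polarizing \eqref{order2} at $(t,u)$, with $t\in R$, gives $L_tP_1(u)z_y+L_uP_1(t)z_y\in I$. Since $L_uy=-L_sP_1(u)z_y$, this proves (a). Statement (b) is Proposition \ref{imageprop}.

In (c), we have $\rk L_t\leq\dim I+\rk a_t\leq r+2f<2r$. So $\Lambda\subset\Omega\subset\Sigma$, and Corollary \ref{linearcor} applies. For $t\in\Lambda_y$, statement (a) shows that $a_t$ vanishes on $W_y$, whence $\rk a_t\leq r+f-m(y)\leq f$. Together with (b), this inequality also gives (d).

Finally, (a) shows that $\gamma(u)\psi_y(t)=0$ for all $u\in U_y$ and $t\in R_y$. As $\dim R_y=n-m(y)-j$, statement (e) follows from (S1).
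\end{proof}

\section{There is no LDQ division algebra of dimension $18$}\label{dim18section}

Assume that $n=18$. Then $F$ is a plane, $6\leq m(y)\leq8$ and $\dim R=18-\rho\in\{10,11\}$. Throughout, $y$ denotes a non-zero vector of $F$. Let $R_F$ be the intersection of all the spaces $R_y$, which is also the intersection of any two of them for independent vectors. For $t\in R_F$, the map $y\mapsto\psi_y(t)$ is linear.

\begin{claim}\label{claim1}
If $j(y)\geq1$, then $m(y)=7$, $\dim\Lambda_y=6$ and $j(y)\in\{1,4\}$.
\end{claim}

\begin{proof}
For $j=1,2,3,4$, the number $j+\max(1,2^{3-j})$ equals $5,4,4,5$. So Lemma \ref{annlemma}(e) gives $\dim\Lambda_y\geq13-m(y)$, with a strict inequality if $j(y)\in\{2,3\}$. By (d), we have $m(y)\leq7$. By (c), we have $\dim\Lambda_y\leq6$. The claim follows.
\end{proof}

Since $j(y)\leq\rho/2$, it follows that, for every $y$,
\begin{equation}\label{codimRy}
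\dim(R/R_y)=m(y)+j(y)-\rho\leq3.
\end{equation}

\begin{claim}
There is a vector $y_0$ such that $j(y_0)\geq1$.
\end{claim}

\begin{proof}
Assume on the contrary that $U_y\subset R$ for all $y$. As $\dim U_y\geq10$ and $\dim R\leq11$, we get $\dim R_F\geq9$.

Let $t\in R_F$. Since $F$ is a plane, $\psi_{y_1}(t)$ is isotropic for some $y_1\neq0$. By Lemma \ref{annlemma}(a) and (S2), we have $\dim a_t(W_{y_1})\leq4$, and hence $\rk a_t\leq6<\rho$. By the same two facts, $\psi_y(t)$ is then isotropic for every $y$.

Thus each space $\psi_y(R_F)$ is totally isotropic, and so
$$\dim\Lambda_y\geq\dim R_F-4\geq5.$$
Lemma \ref{annlemma}(d) now gives $m(y)\leq7$, that is $\dim U_y\geq11$, for all $y$. So $U_y=R$ for all $y$, and $\dim R_F=11$. The above inequality becomes $\dim\Lambda_y\geq7$, contradicting Lemma \ref{annlemma}(c).
\end{proof}

\begin{claim}
All the spaces $W_y$ are equal to one hyperplane $I_0$ of $I$.
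\end{claim}

\begin{proof}
Set $I_0:=W_{y_0}$, which has dimension $7$ by Claim \ref{claim1}. Fix $y$. By \eqref{codimRy}, the space $\Lambda_{y_0}\cap R_y$ has dimension at least $3$, so it contains a vector $t\notin\Kb s$. The map $a_t$ is non-zero and vanishes on $I_0$. Hence it has rank $1$ and kernel $I_0$.

The map $u\mapsto\gamma(u)\psi_y(t)=a_t(L_uy)$ then has rank at most $1$, so it is zero by (S2). This gives $W_y\subset I_0$. If $m(y)=6$, then $\dim U_y>\dim R$ and so $j(y)\geq1$, which contradicts Claim \ref{claim1}. Hence $W_y=I_0$.
\end{proof}

Set $\Lambda:=\{t\in R:a_t(I_0)=0\}$. This space includes every $\Lambda_y$, and it has dimension at most $6$ by Lemma \ref{annlemma}(c).

\begin{claim}
One has $\rho=8$. For every $y$, one has $j(y)=4$ and $\Lambda_y=\Lambda$.
\end{claim}

\begin{proof}
Let $t\in R_F$. For every $y$, the image of $u\mapsto\gamma(u)\psi_y(t)$ is $a_t(I_0)$. Assume that this space is non-zero. Then $\psi_y(t)\neq0$ for all $y$. One of these spinors is isotropic, so $\dim a_t(I_0)=4$. By (S2), they are all isotropic and they all span the same line. This is impossible for an injective linear map defined on a plane.

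Hence $R_F\subset\Lambda$, and $\dim R_F\leq6$. On the other hand, \eqref{codimRy} gives
$$\dim R_F\geq\dim R_y-3=8-j(y).$$
So $j(y)\geq2$, and Claim \ref{claim1} gives $j(y)=4$ and $\Lambda_y=\Lambda$. Finally, $\rho\geq2j(y)=8$.
\end{proof}

We conclude by computing degrees on the projective line $\P(F)$. The spaces $U_y$ form the kernel $\calU$ of a surjection $U\otimes\calO\to I_0\otimes\calO(1)$, so $\deg\calU=-7$. The spaces $R_y$ form a subbundle $\calR$ of rank $7$, which includes $\Lambda\otimes\calO$. Let $-d$ be the degree of the line bundle $\calR/(\Lambda\otimes\calO)$.

The maps $\psi_y$ embed $\bigl(\calR/(\Lambda\otimes\calO)\bigr)(-1)$ in $S\otimes\calO$ as a line subbundle of degree $-d-1$. Its fiber at $y$ is annihilated by the maximal totally isotropic subspace $U_y/R_y$ of $Q=U/R$. The last statement of (S2) then gives
$$d-7=\deg(\calU/\calR)=2(-d-1).$$
Thus $3d=5$, which is absurd. This completes the proof of Theorem \ref{dimtheo}.

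\section{LDQ division algebras of dimension $27$}\label{dim27section}

Assume that $n=27$. Then $Q=U/R$, and $R$ is the tangent space of $Z$ at $s$, since both have dimension $17$. The space $F$ is spanned by a vector $y$.

\subsection{A grading of the algebra}

\begin{claim}\label{claim27}
One has $U_y=R$ and $W_y=I$, and $\psi_y$ induces an isomorphism $R/\Kb s\to S$.
\end{claim}

\begin{proof}
Assume that $j(y)\geq1$. For $j=1,\dots,5$, the number $j+\max(1,2^{4-j})$ equals $9,6,5,5,6$. As in Claim \ref{claim1}, Lemma \ref{annlemma} yields $m(y)=9$, $\dim\Lambda_y=9$ and $j(y)=1$.

Choose a basis adapted to $\Lambda_y\subset U_y\subset U$, with weights $-1$, $0$ and $1$, each of which occurs nine times. Since $\Lambda_y\subset\Sigma$ and $N$ vanishes on $U_y$, there is no monomial of negative weight in $N$. By Lemma \ref{weightlemma}(a), we may assume that all its monomials have weight zero. As $s$ has weight $-1$, the form $q$ is then a pairing between the part of weight $0$ and the part of weight $1$. The images of these two parts in $Q$ are totally isotropic and span $Q$. Hence $j(y)=5$, a contradiction.

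So $U_y\subset R$. As $\dim U_y=27-m(y)\geq17$, we get $U_y=R$ and $m(y)=10$. By Lemma \ref{annlemma}(d), the map $R/\Kb s\to S$ is injective, and both spaces have dimension $16$.
\end{proof}

The transposes of the maps $L_x$ are the left multiplications of another LDQ division algebra, with the same $N$ and the same $\Omega$. Applying Claim \ref{claim27} to it gives $\im L_t\subset H$ for all $t\in R$. To sum up, for all $u\in U$ and $t\in R$,
\begin{gather*}
L_sE=0,\qquad L_sV=I,\qquad L_uF\subset I,\qquad L_uE\subset H,\\
L_tF=0,\qquad L_tE\subset I,\qquad L_tV\subset H.
\end{gather*}
Choose bases adapted to the flags
$$\Kb s\subset R\subset U,\qquad F\subset E\subset V,\qquad H^\bot\subset I^\bot\subset W^*,$$
with weights $-4$, $-1$ and $2$. These weights occur $1$, $16$ and $10$ times, so each total weight is zero. The seven relations above say that $\tau$ has no monomial of negative weight. Lemma \ref{weightlemma}(b) therefore provides gradings
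$$U=U^0\oplus U^1\oplus U^2,\qquad V=V^0\oplus V^1\oplus V^2,\qquad W=W^2\oplus W^3\oplus W^4$$
that split the flags, with $U^0=\Kb s$, $V^0=F$, $W^2=I$ and $U^i\star V^l\subset W^{i+l}$.

As $N^9$ is proportional to $\det L$, the form $N$ has degree $4$ for the grading of $U$. Choose $z_y$ in $W^4$. Since $P=NL^{-1}$, the component of $P(x)z_y$ in $V^l$ has degree $l$ for that grading.

We now make the following identifications:
\begin{itemize}
\item $U^2=Q$, $V^1=S$ and $W^3=S'$, in the natural way;
\item $U^1=S$ through $\psi_y$;
\item $W^2=Q$ through $u\mapsto L_uy$, and then $V^2=Q$ through $L_s$;
\item $U^0=V^0=W^4=\Kb$, through the vectors $s$, $y$ and $z_y$.
\end{itemize}
By Lemma \ref{annlemma}(a), the law becomes
\begin{equation}\label{gradedlaw}
(\lambda,t,v)\star(\mu,k,w)=\bigl(\lambda w+\mu v+\alpha(t,k),\ \gamma(v)k+\gamma(w)t,\ \beta(v,w)\bigr)
\end{equation}
for some bilinear maps $\alpha:S\times S\to Q$ and $\beta:Q\times Q\to\Kb$.

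\begin{claim}
There are non-zero scalars $\kappa$ and $\kappa'$ such that $\alpha(t,k)=\kappa\,t\cdot k$ and $\beta=\kappa'b$.
\end{claim}

\begin{proof}
By homogeneity, $N(\lambda,t,v)$ is the sum of $\lambda q(v)$ and of a term that is quadratic in $t$ and linear in $v$. Differentiating in $v$, we see that every point of $\Sigma$ with $\lambda=1$ has the form $x(t)=(1,t,v(t))$, for a fixed quadratic map $t\mapsto v(t)$. As $\dim Z=17$, all the points $x(t)$ belong to $Z$, and they are general for $t$ in a dense open set.

We have $P(x(t))z_y=(1,t,w(t))$ for some $w(t)\in Q$. By Claim \ref{claim27} applied at $x(t)$, this vector is annihilated by the tangent space of $Z$ at $x(t)$. That space contains $x(t)$ and the vectors $(0,t',dv_t(t'))$. Using \eqref{gradedlaw}, we obtain
\begin{gather*}
v(t)+w(t)+\alpha(t,t)=0,\qquad \gamma\bigl(v(t)+w(t)\bigr)t=0,\\
dv_t(t')+\alpha(t',t)=0,\qquad \beta\bigl(dv_t(t'),w(t)\bigr)=0.
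\end{gather*}
The third identity shows that $\alpha$ is symmetric and that $v(t)=-\frac12\alpha(t,t)$. The first one then gives $w(t)=v(t)$.

By the second identity and (S3), we have $\alpha(t,t)=\kappa(t)\,t\cdot t$ for a rational function $\kappa$ of degree $0$. This function is regular outside a set of codimension $5$, so it is constant. It is non-zero, since otherwise $Z$ would be a linear subspace of dimension $17$, contradicting Corollary \ref{linearcor}.

The fourth identity now reads $\beta(t\cdot t',t\cdot t)=0$. By (S3), the linear form $\beta(-,v)$ is proportional to $b(-,v)$ for all $v$ in a dense subset of the isotropic cone of $Q$. This cone is irreducible and spans $Q$, so $\beta=\kappa'b$ for some scalar $\kappa'$. Finally, $\kappa'\neq0$ because $\det L\neq0$.
\end{proof}

\subsection{Completing the proofs}

Let us pair the three components of \eqref{gradedlaw} with a vector $(\xi,l,u)\in\Kb\oplus S\oplus Q$, through the linear forms $b(u,-)$, $\kappa\langle-,l\rangle$ and multiplication by $\xi/\kappa'$. We obtain
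$$\lambda b(w,u)+\mu b(v,u)+\xi b(v,w)+\kappa\bigl(\langle\gamma(u)t,k\rangle+\langle\gamma(v)k,l\rangle+\langle\gamma(w)t,l\rangle\bigr).$$
This is the symmetric trilinear form associated with the cubic form
$$N'(\lambda,t,v):=\lambda q(v)+\frac{\kappa}{2}\langle\gamma(v)t,t\rangle.$$
Up to a linear change of variables, $N'$ is the norm of the Albert algebra over $\Kb$, written in the Peirce decomposition $27=1+16+10$ relative to a primitive idempotent.

In an Albert algebra, the trilinear form associated with the norm is $\Tr(x\times x',x'')$. So \eqref{cross} shows that $\det L$ is proportional to $N'^{\,9}$, and hence $N'$ is proportional to $N$. We have thus found isomorphisms $g_1:V\to U$ and $g_2:W\to U^*$ such that
\begin{equation}\label{hessian}
\forall(x,x')\in U\times V,\quad g_2(x\star x')=\theta\bigl(x,g_1(x'),-\bigr).
\end{equation}

Condition \eqref{hessian} is a system of linear equations in $(g_1,g_2)$ with coefficients in $\K$. The field $\K$ is infinite, by the Chevalley--Warning theorem. So the system has a solution defined over $\K$ in which $g_1$ and $g_2$ are invertible. The isotopy class of $(A,\star)$ therefore depends only on the similarity class of $N$. This proves Theorem \ref{classtheo}.

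Finally, choose $e\in A\setminus\{0\}$ and scale $\bullet$ so that $N(e)=1$. Over $\Kb$, the pair $(N,e)$ consists of the norm and the unity of an isotope of the Albert algebra. The trace, the adjoint and the Jordan structure are recovered from $(N,e)$ by formulas defined over $\K$ \cite{McCrimmon}. They turn $A$ into an Albert algebra $J$ with norm $N$, and $J$ is a division algebra because $N$ is anisotropic. As $\theta(x,x',x'')=\Tr(x\times x',x'')$ and $\Tr$ is non-degenerate, identity \eqref{hessian} shows that $(A,\star)$ is isotopic to $(J,\times)$. This proves Theorem \ref{structuretheo}.

\end{document}
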